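# Global bounds for a nonlocal Fisher–KPP equation from one Duhamel formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Chen and Surulescu proved global boundedness, and a quasi-maximum principle for small $\mu$, for the equation $u_t=\Delta u+\mu u^\alpha(1-\kappa J*u^\beta)$ on $\mathbb R^N$. Their proof uses localized energy estimates and Moser iteration. We obtain both statements in about a page, from one application of Duhamel's formula. The resulting bound is explicit for every $\mu>0$. In dimension one, it extends the admissible range from $\alpha<1+\beta$ to $\alpha<1+2\beta$.

## 1. Introduction

Consider the problem
$$
u_t=\Delta u+f(u),\qquad f(u)=\mu u^\alpha\,(1-\kappa J*u^\beta),\qquad u(\cdot,0)=u_0, \tag{1}
$$
on $\mathbb R^N$. Throughout, $N\ge1$, $\alpha\ge1$, $\beta,\mu,\kappa>0$ and $0\le u_0\in L^\infty(\mathbb R^N)$. The kernel satisfies
$$
J\ge0,\qquad \int_{\mathbb R^N}J=1,\qquad J\ge\eta\ \text{ on }[-\delta,\delta]^N \tag{2}
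$$
for some $\eta,\delta>0$. Our $\delta$ is the $\delta_0$ of [6].

### Known results

The main theorem of Li, Chen and Surulescu is the following.

**Theorem A** ([6, Theorem 1.1]). *Assume that $\alpha<1+\beta$ if $N\le2$, and that $\alpha<1+2\beta/N$ if $N>2$. Then the nonnegative solution of (1) exists globally and is bounded. Moreover, for every $K>1$ there is $\mu^*>0$ such that, for $0<\mu<\mu^*$,*
$$
u\le K\max\Big\{1,\ \|u_0\|_\infty,\ \Big(\frac A\kappa\Big)^{\frac{s^*-2}{s^*(\beta+1-\alpha)-2\beta}}\Big\},
\qquad
A=\frac{4\big[4\sqrt2\,\max\{1,\delta C_S\}\big]^{\frac{s^*}{s^*-1}}}{\eta\,\delta^N}. \tag{3}
$$
*Here $s^*=2N/(N-2)$ for $N>2$, $s^*=\infty$ for $N\le2$ (the exponents are then read as limits), and $C_S$ is a Sobolev constant.*

To my knowledge, the proof in [6] is the only one available in this generality. It derives local $L^p$ bounds from the Sobolev, Poincaré and interpolation inequalities and a comparison principle. It then runs a Moser iteration. Finally, it obtains (3) by tracking the constants as the starting exponent of the iteration tends to infinity.

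Shorter proofs of boundedness are known for $\alpha=\beta=N=1$. Hamel and Ryzhik [5, Theorem 1.2] use the maximum principle and compactness. Penington [7, Proposition 2.1] uses the Feynman–Kac formula and an induction in time. Both first bound the local averages of $u$, and then use the linear growth of $f$ to pass to a pointwise bound.

Cheng, Chen and Li [2] treat $\alpha=2$, $\beta=1$, $N\le2$ with an added mortality term, taking $\kappa$ large when $N=2$. The one-dimensional range $\alpha<1+2\beta$ is known for related models on bounded domains, with $\int_\Omega u^\beta$ in place of $J*u^\beta$. See [1], which also uses Moser iteration.

### What is new

**Theorem 1.** *Assume that $\gamma:=\beta-\frac N2(\alpha-1)>0$, that is, $\alpha<1+2\beta/N$. Then (1) has a unique global nonnegative solution, and for every $K>1$,*
$$
u\le K\max\bigg\{1,\ \|u_0\|_\infty,\ \Big[\frac{8}{\kappa\eta}\Big(\frac1\delta+\sqrt{c_K\,\mu}\Big)^{N}\Big]^{1/\gamma}\bigg\},
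\qquad c_K=\frac{8\alpha K^\alpha}{K-1}. \tag{4}
$$

Theorem 1 contains all of Theorem A, with an explicit $\mu^*$ that does not depend on $u_0$ (Section 4). For $N=1$ it covers a larger range of $\alpha$.

The main contribution is the proof. It needs no energy estimate, functional inequality, iteration, compactness argument or preliminary bound on local averages. The idea is that the supremum of $u$ can only be pushed up from points where $u$ is large and $J*u^\beta$ is small. By (2), these points occupy little volume in every cube, so the heat kernel gives them little weight.

The ingredients are classical. Bounding the convolution below by an integral over a small cube is common to [5, 6, 7]. Summing the Gaussian over a grid, as in Lemma 2, appears for example in [7]. Lowering a supremum by means of a level set of small measure is in the spirit of De Giorgi [3].

Section 5 adds a short proof of the second theorem of [6], the hair trigger effect. No result of [6] is used anywhere.

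## 2. Two facts about the heat kernel

Let $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. If $w$ and $g$ are bounded and $w_t-\Delta w+\lambda w=g$, then Duhamel's formula for $e^{\lambda t}w$ reads
$$
w(t)=e^{-\lambda t}\,G_t*w(0)+\int_0^t e^{-\lambda s}\,G_s*g(t-s)\,ds. \tag{5}
$$

As usual for $L^\infty$ data, a *solution* of (1) on $[0,T]$ is a bounded function $u\ge0$ that satisfies (5) with $\lambda=0$ and $g=f(u)$. A unique local solution exists, is classical for $t>0$, and can be continued as long as it stays bounded. This is the usual contraction argument. It is written out in the Appendix because $u^\beta$ is not Lipschitz at $0$ when $\beta<1$.

From now on, a *cube* is a translate of $[0,\delta]^N$. By (2), every $\phi\ge0$ satisfies
$$
J*\phi\ \ge\ \eta\int_Q\phi\qquad\text{at every point of every cube }Q. \tag{6}
$$

**Lemma 2.** *If $\phi\ge0$ and $\int_Q\phi\le m$ for every cube $Q$, then $G_s*\phi\le m\,(\delta^{-1}+s^{-1/2})^N$ for all $s>0$.*

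*Proof.* Write $G_s(y)=\prod_i p(y_i)$, where $p$ is the one-dimensional heat kernel at time $s$. Split $\int G_s(y)\phi(x-y)\,dy$ over the cubes of the grid $\delta\mathbb Z^N$, and bound $G_s$ by its maximum on each. This gives
$$
G_s*\phi\le m\Big(2\sum_{k\ge0}p(k\delta)\Big)^N\le m\Big(2p(0)+\frac2\delta\int_0^\infty p\Big)^N=m\Big(\frac1{\sqrt{\pi s}}+\frac1\delta\Big)^N.\qquad\square
$$

## 3. Proof of Theorem 1

It suffices to prove (4) for a solution on an arbitrary finite interval $[0,T]$, since global existence then follows by continuation. Let
$$
M=\sup_{\mathbb R^N\times(0,T]}u,\qquad L=M/K.
$$
We may assume that $L>\max\{1,\|u_0\|_\infty\}$, as otherwise (4) holds. Put
$$
\varepsilon=\frac{K-1}{2\alpha K},\qquad \lambda=\frac{\mu M^{\alpha-1}}{\varepsilon},
$$
and note that $\alpha\varepsilon<1$ and $1/K\le1-2\varepsilon$. The function $v=u/M$ has supremum $1$, has initial value at most $1/K$, and solves
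$$
v_t-\Delta v+\lambda v=\lambda F,\qquad F:=v+\varepsilon v^\alpha(1-\kappa J*u^\beta).
$$
Define
$$
E_t=\{x:\ u(x,t)>L\ \text{ and }\ \kappa J*u^\beta(x,t)<2\}.
$$

**Step 1: $E_t$ is sparse.** If a cube $Q$ contains a point of $E_t$, then (6) at that point gives
$$
2>\kappa\eta\int_Qu^\beta\ge\kappa\eta L^\beta\,|E_t\cap Q|.
$$
Hence every cube $Q$ satisfies
$$
|E_t\cap Q|\le m:=\frac{2}{\kappa\eta L^\beta}. \tag{7}
$$

**Step 2: $F\le1-\varepsilon$ outside $E_t$.** There are two cases.

- If $u\le L$, then $F\le v+\varepsilon\le 1/K+\varepsilon\le1-\varepsilon$.
- If $\kappa J*u^\beta\ge2$, then $F\le v-\varepsilon v^\alpha\le1-\varepsilon$. Indeed, $r\mapsto r-\varepsilon r^\alpha$ is increasing on $[0,1]$ because $\alpha\varepsilon<1$.

Since $F\le1+\varepsilon$ everywhere, we obtain
$$
F(\cdot,t)\le1-\varepsilon+2\varepsilon\,\mathbf 1_{E_t}. \tag{8}
$$

**Step 3: Duhamel's formula.** Insert (8) and $v(0)\le1-\varepsilon$ into (5). This gives
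$$
v(t)\le1-\varepsilon+2\varepsilon\int_0^t\lambda e^{-\lambda s}\,G_s*\mathbf 1_{E_{t-s}}\,ds .
$$
The integrand is at most $\lambda$, so the times $s\le1/(4\lambda)$ contribute at most $1/4$ to the integral. By (7) and Lemma 2, the times $s>1/(4\lambda)$ contribute at most $m(\delta^{-1}+2\sqrt\lambda)^N$. Taking the supremum over $x$ and $t$, we find
$$
1\le1-\varepsilon+2\varepsilon\Big(\frac14+m\big(\delta^{-1}+2\sqrt\lambda\big)^N\Big).
$$
Thus $m(\delta^{-1}+2\sqrt\lambda)^N\ge1/4$. Since $4\lambda=c_K\mu L^{\alpha-1}$, this says
$$
L^\beta\le\frac8{\kappa\eta}\Big(\frac1\delta+\sqrt{c_K\mu}\;L^{(\alpha-1)/2}\Big)^N. \tag{9}
$$
Divide by $L^{N(\alpha-1)/2}$ and use $L>1$. We get $L^\gamma\le\frac8{\kappa\eta}(\delta^{-1}+\sqrt{c_K\mu})^N$. As $M=KL$, this is (4). $\square$

**Remark (the critical exponent).** The assumption $\gamma>0$ was not used to derive (9). If $\alpha=1+2\beta/N$, then (9) reads
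$$
\Big[(\kappa\eta/8)^{1/N}-\sqrt{c_K\mu}\,\Big]L^{\beta/N}\le1/\delta .
$$
So at the critical exponent all solutions are still global and bounded, provided that $8(c_K\mu)^{N/2}<\kappa\eta$ for some $K>1$.

## 4. Theorem 1 implies Theorem A

The exponent of $A/\kappa$ in (3) equals $1/\gamma^*$, where
$$
\gamma^*=\beta-\frac{s^*}{s^*-2}(\alpha-1)=\beta-\max\Big\{1,\frac N2\Big\}(\alpha-1)\ \le\ \gamma .
$$
The hypothesis of Theorem A is exactly $\gamma^*>0$. Hence $\gamma>0$, and Theorem 1 gives global existence and boundedness.

Given $K>1$, set
$$
\mu^*=\frac{(2^{1/N}-1)^2}{c_K\,\delta^2}.
$$
For $\mu<\mu^*$, the square bracket in (4) is at most $16/(\kappa\eta\delta^N)$. This is less than $A/\kappa$, because $A\ge16\sqrt2/(\eta\delta^N)$ whatever the value of $C_S$. Finally,
$$
\max\{1,(A/\kappa)^{1/\gamma}\}\le\max\{1,(A/\kappa)^{1/\gamma^*}\}.
$$
So (4) implies (3). $\square$

## 5. The hair trigger effect

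Theorem 1.2 of [6] concerns global solutions with $0\le u\le\kappa^{-1/\beta}$. It assumes that, for some $r>0$, the integrals over $x+[-r,r]^N$ of $\ln u_0$ (if $\alpha=1$) or of $u_0^{1-\alpha}$ (if $\alpha>1$) are bounded in $x$. It concludes that $u\to\kappa^{-1/\beta}$ locally uniformly. By Jensen's inequality, either assumption implies
$$
\inf_{x\in\mathbb R^N}\int_{x+[-r,r]^N}u_0>0. \tag{10}
$$
That theorem is therefore contained in the following one, which gives uniform convergence at an exponential rate.

**Theorem 3.** *Let $u$ be a global solution of (1) with $0\le u\le\kappa^{-1/\beta}$, and assume (10). Then $\|u(t)-\kappa^{-1/\beta}\|_\infty\le Ce^{-bt}$ for some $b,C>0$.*

*Proof.* Replacing $u$ by $\kappa^{1/\beta}u$ and changing $\mu$, we may assume that $\kappa=1$. Then $f(u)=\mu u^\alpha J*(1-u^\beta)\ge0$. By (10), the number $c:=\inf G_1*u_0$ is positive. Hence $u(t)\ge G_t*u_0\ge c$ for $t\ge1$.

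Let $w=1-u\in[0,1]$. Since $1-u^\beta\ge\min\{1,\beta\}\,w$, we have
$$
w_t-\Delta w\le-a\,J*w\quad\text{for }t\ge1,\qquad a:=\mu c^\alpha\min\{1,\beta\}.
$$
Integrate this over the cube $x+[0,\delta]^N$ and use (6). The function $W(x,t)=\int_{x+[0,\delta]^N}w(y,t)\,dy$ then satisfies
$$
W_t-\Delta W+bW\le0\quad\text{for }t\ge1,\qquad b:=a\eta\delta^N.
$$
By (5), $W(t)\le\delta^Ne^{-b(t-1)}$ for $t\ge1$. Lemma 2 now gives
$$
0\le w(t+1)\le G_1*w(t)\le(1+\delta)^Ne^{-b(t-1)}\qquad(t\ge1).\qquad\square
$$

## Appendix: local existence and uniqueness

Let $\|u_0\|_\infty\le R$ and $h(t)=G_t*u_0$. Note that $G_s*h(t-s)=h(t)$.

*Existence.* If $u_0=0$ almost everywhere, take $u=0$. Otherwise $0<h\le R$, and we look for $u$ in the form $hz$. Let $X$ be the set of measurable functions $z:\mathbb R^N\times(0,T]\to[\frac12,\frac32]$, with the supremum metric. All powers are Lipschitz on $[\frac12,\frac32]$. Hence the map
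$$
B(z)=\frac{f(hz)}h=\mu h^{\alpha-1}z^\alpha\big(1-\kappa J*(h^\beta z^\beta)\big)
$$
is bounded and Lipschitz on $X$, with a constant $C$ that depends only on $R,\alpha,\beta,\mu,\kappa$. If $CT\le\frac12$, it follows that
$$
z\longmapsto1+\frac1{h(t)}\int_0^tG_s*\big(hB(z)\big)(t-s)\,ds
$$
is a contraction of $X$ into itself. Its fixed point gives a solution $u=hz$. The time $T$ depends on $u_0$ only through $R$, so the solution can be continued as long as it stays bounded.

*Regularity.* For any solution, $f(u)$ is bounded. By Duhamel's formula, $u$ is then uniformly Hölder continuous on $\mathbb R^N\times[t_0,T]$ for each $t_0>0$. The same follows for $f(u)$. A heat potential with bounded, locally Hölder continuous density is of class $C^{2,1}$ [4, Chapter 1], so $u$ is classical for $t>0$.

*Uniqueness.* Any solution satisfies $|f(u)|\le C'u$ for some constant $C'$. Substituting Duhamel's formula into itself repeatedly gives $u\le e^{C't}h$, and therefore $|u-h|\le(e^{C't}-1)h$. So $u=0$ if $u_0=0$. Otherwise $u/h$ belongs to $X$ for small $T$, and must be the fixed point above. Thus two solutions with the same datum agree for a short time. Restarting from the last time up to which they agree shows that they agree throughout.
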